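\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\del}{\partial}
\newcommand{\bz}{\bar z}
\newcommand{\cP}{{\cal P}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cC}{{\cal C}}
\newcommand{\head}[1]{\vskip .2in\noindent{\bf #1}\par\nobreak\medskip}
\newcommand{\subhead}[1]{\medskip\noindent\underline{#1}\par\nobreak\smallskip}

\begin{document}

\begin{center}
{\large\bf Chern-Simons matrix model: exact density and\\[4pt]
pair correlation in the coherent state representation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip

We derive the distribution of the complex eigenvalues in the ground state of the Chern-Simons matrix model, for any number of particles $N$ and any filling fraction $\nu=1/m$. The one-body density is obtained at finite $N$ from an $m$-fold integral, which also gives the edge profile. We prove that the pair correlation function has a limit as $N\to\infty$ and compute it, together with the density profile of a quasihole. The bulk density, the quasihole charge and the first two sum rules have the Laughlin values. The long distance behavior is nevertheless different from that of a screening plasma. The pair correlation decays as $4m(m-1)/r^6$, and the second moment of the droplet is smaller than the Laughlin one by a term of order $N\log N$.

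\head{1. Introduction}

Following the proposal of Susskind \cite{susskind}, Polychronakos introduced a Chern-Simons matrix model for a quantum Hall droplet of $N$ electrons \cite{poly}. At level $k$ its states match those of the Laughlin droplet with $\nu=1/m$, $m=k+1$ \cite{HvR}. To compare spatial correlations one has to choose electron coordinates. Karabali and Sakita \cite{KS} considered the eigenvalues of the complex matrix which labels the coherent states. They computed the distribution of these eigenvalues for $N=2$, $m=3$. For general $N$ they argued that it is of Laughlin type when two eigenvalues are far apart and of $\nu=1$ type when they are close. Later work clarified the reduction to eigenvalues \cite{CR}, the relation to the Calogero model \cite{KS2,TT}, and the large $N$ current algebra and semicircle law \cite{HLYZ}. As far as we know, the density and the correlations of the complex eigenvalues have not been found for $m\ge3$.

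A closely related problem has recently been solved in random matrix theory. Xiao, Chen and Ryu \cite{XCR} showed that the eigenvalue distributions of complex symmetric and complex self-dual Gaussian matrices are Calogero eigenfunctions, with couplings corresponding to $m=1/2$ and $m=2$. Using the WKB and random phase approximations they predicted a tail $4m(m-1)/r^6$ in the pair correlation. Closed forms for the bulk pair correlation at $m=1/2,1,2$ were obtained from replica sigma models in \cite{CXLR}; see also \cite{fyodorov}. Moments of characteristic polynomials in these ensembles were studied in \cite{dual}, and work on their one-body densities is listed in \cite{XCR}. General couplings and controlled large $N$ limits are left as open directions in \cite{XCR}.

In this paper we treat every integer $m$ and make no approximation. We first show that the matrix model realizes the Calogero eigenfunction at coupling $m$, eq.~(\ref{PN}). We then integrate this distribution. The main results are the density at finite $N$, eq.~(\ref{Nx}), and the pair correlation at $N=\infty$, eqs.~(\ref{g}) and (\ref{tail}). The case $m=3$ is the $\nu=1/3$ state considered in \cite{KS}. For $m=2$ our distribution coincides with that of complex self-dual matrices, so that we also prove the tail predicted in \cite{XCR} for that ensemble.

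Sections 2 and 3 recall the Laughlin wavefunctions and the matrix model. Section 4 lists the published results on Jack polynomials that we use. The distribution is derived in section 5, and the density and correlations in section 6. Section 7 contains a discussion.

\head{2. Laughlin wavefunctions}

We use the coordinate $z=\sqrt{B/2}\,(x_1+ix_2)$ and write $z_{ij}=z_i-z_j$, $\Delta(z)=\prod_{i<j}z_{ij}$. The Laughlin distribution \cite{laughlin} is proportional to $|\Delta|^{2m}e^{-\sum|z_i|^2}$. By homogeneity it satisfies
\begin{equation}
\Big\la\sum_i|z_i|^2\Big\ra=\frac m2N(N-1)+N .
\label{Lmom}
\end{equation}

For any distribution of $N$ particles let $\rho$ and $\rho_2$ be the one- and two-body densities. Throughout the paper $w$ is a point of the plane, $x=|w|^2$ and $y=x/m$. The pair correlation function is
\begin{equation}
g(x)=\lim_{N\to\infty}\frac{\rho_2(0,w)}{\rho(0)\rho(w)} .
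\end{equation}
In the plasma description the Laughlin state is a droplet of density $1/\pi m$ and radius $R=\sqrt{mN}$. A quasihole has charge $-1/m$, and $g\sim x^m$ at short distances. A screening plasma has correlations which decay faster than any power, and it obeys the sum rules \cite{martin}
\begin{equation}
\frac1m\int_0^\infty(g-1)\,dx=-1,\qquad \frac1m\int_0^\infty x\,(g-1)\,dx=-1 .
\label{sumrules}
\end{equation}
These properties serve only for comparison and do not enter our derivations.

\head{3. Chern-Simons matrix model}

The model consists of an $N\times N$ matrix of oscillators $A$ and a vector of oscillators $\Psi$. Physical states are $SU(N)$ singlets with $kN$ quanta of $\Psi$ \cite{poly}. Fermions correspond to even $k$, but we allow any integer $k\ge0$. Coherent states are labelled by a complex matrix $Z$ and a complex vector $\phi$. In this representation the physical states are \cite{HvR,KS}
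\begin{equation}
W^kf(z_1,\dots,z_N),\qquad W=\det(\phi,Z\phi,\dots,Z^{N-1}\phi),
\end{equation}
where $f$ is a symmetric polynomial in the eigenvalues $z_i$ of $Z$. The ground state has $f=1$, and $s$ quasiholes at $w$ are described by $f=\prod_i(z_i-w)^s$. We denote by $\la\cdot\ra$ the average with the weight
\begin{equation}
|W|^{2k}\,e^{-\Tr Z^\dagger Z-\phi^\dagger\phi}\,dZ\,d\phi ,
\label{weight}
\end{equation}
and by $\cP(z_1,\dots,z_N)$ the resulting distribution of the eigenvalues.

We need the action of $\Tr\,\del^2=\sum_{ij}\del^2/\del Z_{ij}\del Z_{ji}$ on these states. It is known \cite{EG,CR}, and the derivation is short. The operator is $GL(N)$ invariant and $W\to(\det S)W$ under $(Z,\phi)\to(SZS^{-1},S\phi)$. It is therefore enough to work near a diagonal $Z$, where $W=\pm\Delta\prod_l\phi_l$.

Turn on $Z_{ij}=a$ and $Z_{ji}=b$. To order $ab$ the two eigenvalues become $z_i+ab/z_{ij}$ and $z_j-ab/z_{ij}$. After diagonalizing again, $\phi_i\phi_j$ is replaced by
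\[
\frac{(\phi_i+a\phi_j/z_{ij})(\phi_j-b\phi_i/z_{ij})}{1+ab/z_{ij}^2}.
\]
The coefficient of $ab$ is thus given by the operator $(\del_i-\del_j)/z_{ij}-k(k+1)/z_{ij}^2$ acting on $\Delta^kf$. Summing over pairs we get
\begin{equation}
\Tr\,\del^2(W^kf)=W^k\,\Delta^{-m}H\Delta^mf,\qquad
H=\sum_i\del_i^2-\sum_{i<j}\frac{2m(m-1)}{z_{ij}^2}.
\label{radial}
\end{equation}
Since the derivatives are holomorphic, $f$ may also depend on $\bz$.

\head{4. Jack polynomials}

Let $P_\kappa(z_1,\dots,z_n)$ be the monic Jack polynomial with Macdonald's parameter equal to $1/m$. A box $(i,j)$ of the partition $\kappa$ has arm $a=\kappa_i-j$, leg $l=\kappa'_j-i$ and content $\gamma=j-1-m(i-1)$. With products taken over boxes, we define
\[
[b]_\kappa=\prod(b+\gamma),\qquad h_\kappa=\prod(a+ml+m),\qquad h'_\kappa=\prod(a+ml+1).
\]
We also put $c_n=1+m(n-1)$, $\xi_i=\kappa_i+m(n-i)$ and $\xi_i^0=m(n-i)$. Unless another source is given, the following formulas can be found in \cite[ch.~VI.10]{macdonald} and \cite[chs.~4, 12, 13]{loggas}.

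The basic expansions are
\begin{equation}
\prod_i(1-z_i)^{-b}=\sum_\kappa\frac{[b]_\kappa}{h'_\kappa}P_\kappa,\qquad
e^{\sum z_i}=\sum_\kappa\frac{P_\kappa}{h'_\kappa},\qquad
P_\kappa(1^n)=\frac{[mn]_\kappa}{h_\kappa}.
\label{binom}
\end{equation}
Multiplication by $z_1\cdots z_n$ adds one to each $\kappa_i$. For integer $s\ge\kappa_1$ we have $(z_1\cdots z_n)^sP_\kappa(1/z)=P_{(s-\kappa_n,\dots,s-\kappa_1)}(z)$.

Let $\la\cdot\ra_\circ$ be the average over $n$ points $u_i$ of the unit circle with weight $|\Delta(u)|^{2m}$. The $P_\kappa$ are orthogonal, with
\begin{equation}
\la|P_\kappa|^2\ra_\circ=\frac{[mn]_\kappa h'_\kappa}{[c_n]_\kappa h_\kappa}=\frac{\cC(\xi)}{\cC(\xi^0)},\quad
\cC(\xi)=\prod_{i<j}\frac{\Gamma(\xi_{ij}+m)\Gamma(\xi_{ij}-m+1)}{\Gamma(\xi_{ij})\Gamma(\xi_{ij}+1)},
\label{circ}
\end{equation}
where $\xi_{ij}=\xi_i-\xi_j$. If the weight is multiplied by $\prod_i|1-u_i|^{2m}$, the normalized average of $P_\kappa$ is
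\begin{equation}
P_\kappa(1^n)\,[-m]_\kappa/[c_{n+1}]_\kappa .
\label{morris}
\end{equation}
The Dunkl operators $D_i=\del_i+m\sum_{j\ne i}z_{ij}^{-1}(1-s_{ij})$, where $s_{ij}$ exchanges $z_i$ and $z_j$, satisfy \cite{BF}
\begin{equation}
P_\lambda(D)P_\kappa\big|_{z=0}=\delta_{\kappa\lambda}\,[mn]_\kappa h'_\kappa/h_\kappa .
\label{dunkl}
\end{equation}

We shall use the series
\begin{equation}
F(a,b;c;x)=\sum_\kappa\frac{[a]_\kappa[b]_\kappa}{[c]_\kappa h_\kappa h'_\kappa}\,x^{|\kappa|}
=e^{bx/m}F(c-a,b;c;-x).
\label{kummer}
\end{equation}
For $b=mn$ this is the Jack function ${}_1F_1(a;c;x1^n)$ and the second equality is Kummer's relation. It extends to all $b$ because the coefficients are polynomials in $b$. In particular $F(a,b;a;x)=e^{bx/m}$.

When $b=-m$ only partitions with $\kappa_1\le m$ contribute. Transposing them turns $F(a,-m;c;x)$ into ${}_1F_1(-a/m;-c/m;-y1^m)$ with Macdonald's parameter $m$. This function has $m$-fold integral representations \cite{kaneko}. Let $\la\cdot\ra_\alpha$ be the average over $t_1,\dots,t_m>0$ with the weight
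\begin{equation}
\prod_{b=1}^m t_b^{\alpha-1}e^{-t_b}\,|\Delta(t)|^{2/m},
\label{lag}
\end{equation}
whose integral $L_\alpha$ is proportional to $\prod_{j=0}^{m-1}\Gamma(\alpha+j/m)$. For integer $0\le n<\alpha$,
\begin{equation}
F(mn,-m;m\alpha-m;-x)=\Big\la\prod_b(1+y/t_b)^n\Big\ra_\alpha .
\label{int1}
\end{equation}
For ${\rm Re}\,s>m-1$ and $\alpha=(s+1)/m-1$,
\begin{equation}
F(-s,-m;-s-2m;x)=\frac{\Gamma(s+m+1)}{m^s\,m!\,L_\alpha}\int_{[0,1]^m}\!d^mv\,|\Delta(v)|^{2/m}\prod_bv_b^{\alpha-1}(1-v_b)^{1/m}e^{-yv_b}.
\label{int2}
\end{equation}
The constant in (\ref{int2}) is Selberg's, simplified by the Gauss multiplication formula.

Averages of symmetric polynomials with the weight (\ref{lag}) are polynomials in $\alpha$. Put $\bar t=\frac1m\sum t_b$, $V=\frac1m\sum(t_b-\bar t)^2$ and $K=m\alpha+m-1$. By scaling, $\sum t_b$ has the gamma distribution of mean $K$. One integration by parts gives $\la\sum t_b^2\ra_\alpha=K(\alpha+1+2(m-1)/m)$. Hence
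\begin{equation}
\la\bar t\ra_\alpha=K/m,\qquad\la V\ra_\alpha=2(m-1)K/m^2 .
\label{moments}
\end{equation}

Finally we need a result of Kerov \cite{kerov}. The function
\[
{\cal R}_\kappa(u)=\prod\frac{(u-\gamma-1)(u-\gamma+m)}{(u-\gamma)(u-\gamma+m-1)}=1-\frac{m|\kappa|}{u^2}+\dots
\]
has the partial fraction expansions
\begin{equation}
\frac1{u{\cal R}_\kappa}=\sum_{\square\ {\rm addable}}\frac{r^+_{\kappa,\square}}{u-\gamma},\qquad
u{\cal R}_\kappa=u-\sum_{\square\ {\rm removable}}\frac{r^-_{\kappa,\square}}{u-\gamma+m-1}.
\label{kerov1}
\end{equation}
Their behavior at large $u$ gives $\sum r^+=1$, $\sum\gamma r^+=0$ and $\sum r^-=m|\kappa|$. If $\kappa=\mu+\square$, the residues are related by
\begin{equation}
r^-_{\kappa,\square}/(h_\kappa h'_\kappa)=r^+_{\mu,\square}/(h_\mu h'_\mu).
\label{kerov2}
\end{equation}

\head{5. Probability distribution}

\subhead{Exact form}

Write $Z=U(E+T)U^\dagger$, where $U$ is unitary, $E={\rm diag}(z_i)$ and $T$ is strictly upper triangular. The Jacobian is $|\Delta|^2$. From (\ref{weight}) we get
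\begin{equation}
\cP=C_N|\Delta|^2\,Q\,e^{-\sum|z_i|^2},\qquad Q=(k!)^{-N}\big\la|W(E+T,\phi)|^{2k}\big\ra_{T,\phi},
\label{PQ}
\end{equation}
where $T$ and $\phi$ have independent standard complex Gaussian entries. For $k=0$ this is Ginibre's distribution \cite{ginibre}, and $1/C_N=\pi^N\prod_{j=1}^Nj!$.

To normalize (\ref{PQ}) for any $k$, orthogonalize the vectors $\phi,Z\phi,\dots$ in the Gaussian measure. This is the usual Hessenberg reduction, see for example \cite{KV}. It gives $|W|=\prod_jb_j^{\,j}$, where the $b_j$ are the lengths of independent Gaussian vectors in ${\mathbb C}^j$. The Gaussian average of $|W|^{2k}$ is then $\prod_j\Gamma(mj)/\Gamma(j)$, and $C_N=\pi^{-N}\prod_jm!/(mj)!$.

The function $Q$ is a polynomial in $z$ and $\bz$. It is strictly positive everywhere, because for any $E$ we have $W=\pm1$ when $T$ is the shift matrix and $\phi$ is the last basis vector. The polynomial $W^k$ is homogeneous of degree $M=kN(N-1)/2$ in $(z,T)$. Averaging over the overall phase of $T$ gives $Q=\sum_{n=0}^MQ_n$, where $Q_n$ has degree $M-n$ in $z$ and in $\bz$. The leading term comes from $T=0$ and is $Q_0=|\Delta|^{2k}$.

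The other terms are fixed by a differential equation, which we obtain by Gaussian integration by parts as in \cite{XCR}. Let $f$ be smooth and symmetric, with compact support away from coincident points. Since $\bar W$ is annihilated by $\del/\del Z_{ij}$, eq.~(\ref{radial}) gives $\la\Delta^{-m}H\Delta^mf\ra=\la f\sum\bz_i^2\ra$. Hence $\Delta^{-m}\cP$ is an eigenfunction of $H$ with eigenvalue $\sum\bz_i^2$. In terms of $q_n=\Delta^{-k}Q_n$ this reads
\begin{equation}
2\,\bz\cdot\del\,q_{n+1}=Hq_n,\qquad q_0=\bar\Delta^k .
\label{rec}
\end{equation}
In this rational identity $z$ and $\bz$ may be treated as independent. For $\bz$ with distinct components, $q_{n+1}$ tends to zero along the line $z+\tau\bz$ as $\tau\to\infty$. It is therefore determined by its derivative along that line, and the solution of (\ref{rec}) is unique.

For integer $k$, $H$ is known to have an eigenfunction $\Delta^{-k}\tilde Q(z,u)e^{-z\cdot u}$ with eigenvalue $\sum u_i^2$, where $\tilde Q$ is a polynomial with leading term $\Delta(z)^k\Delta(u)^k$. This is the Baker-Akhiezer function of Chalykh and Veselov. It is given by Berest's formula $\tilde Q=\Delta^k(u\cdot\del-\frac12H)^M\Delta^k/M!$ \cite{CFV}. Its homogeneous components obey (\ref{rec}) with $u=\bz$, so that $Q=\tilde Q$ and
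\begin{equation}
\cP=\frac1{\pi^NM!}\prod_{j=1}^N\frac{m!}{(mj)!}\;e^{-\sum|z_i|^2}\,|\Delta|^2\,\Delta^k\Big(\bz\cdot\del-\frac12H\Big)^{\!M}\Delta^k .
\label{PN}
\end{equation}

For $N=2$ the recursion gives
\[
Q=\sum_{n=0}^k\frac{(k+n)!}{(k-n)!\,n!}\,|z_{12}|^{2(k-n)} .
\]
At $k=2$ the coefficients are $1,6,12$, as found in \cite{KS}. At $k=1$, eq.~(\ref{PN}) is the self-dual distribution of \cite{XCR} for every $N$. In general $\cP$ has the Laughlin form when all separations are large at fixed $N$. Since $Q>0$, it vanishes exactly as $|\Delta|^2$ when any number of particles collide.

\subhead{Scalar products}

Let $f_1,f_2$ be symmetric polynomials, with $f_1$ real and homogeneous of degree $d$. In $\la\bar f_1f_2\ra$, integration by parts replaces $\bar f_1$ by the operator $f_1(\del/\del Z)=({\rm ad}\,\frac12\Tr\,\del^2)^df_1/d!$ acting on $W^kf_2$. On symmetric polynomials $\Delta^{-m}H\Delta^m=\sum D_i^2$, and Heckman's formula \cite{heckman} states that $({\rm ad}\,\frac12\sum D_i^2)^df_1/d!=f_1(D)$. By (\ref{radial}) and rotational invariance,
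\[
\la\bar f_1f_2\ra=\la f_1(D)f_2\ra=f_1(D)f_2\big|_{z=0}.
\]
This is the Calogero scalar product found in \cite{KS2,TT}. Using (\ref{circ}), (\ref{dunkl}) and $[c_n]_\kappa=\prod_i\xi_i!/\xi_i^0!$, we can write it as
\begin{equation}
\Big\la\prod_{i=1}^n|z_i|^{2s}\,P_\kappa\bar P_\lambda\Big\ra=\delta_{\kappa\lambda}\,\frac{\cC(\xi)}{\cC(\xi^0)}\prod_{i=1}^n\frac{\Gamma(\xi_i+s+1)\,\omega(\xi_i+s)}{\Gamma(\xi_i^0+1)\,\omega(\xi_i^0)},
\label{norm}
\end{equation}
with $n=N$ and, for the moment, $\omega=1$.

For integer $s\ge0$ the factor $\prod|z_i|^{2s}$ merely shifts $\kappa$ and $\lambda$. Since $\cP$ is a polynomial times a Gaussian, both sides of (\ref{norm}) are $\Gamma(s+1)^n$ times a polynomial in $s$. The formula therefore holds for all ${\rm Re}\,s>-1$.

We can now fix one particle at the origin by letting $s\to-1$. After the angular integrations, the left side of (\ref{norm}) is a sum of integrals of monomials $\prod|z_i|^{2a_i+2s}$. At most one $a_i$ vanishes, because of the factor $|\Delta|^2$. The pole at $s=-1$ is thus simple, and its residue is $N\pi$ times the integral over $z_1,\dots,z_{N-1}$ with $z_N=0$ and $s=-1$.

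Take partitions with at most $N-1$ parts and add one to their first $N-1$ entries. At $z_N=0$ this multiplies the Jack polynomials by $z_1\cdots z_{N-1}$, which cancels the factor $\prod_{i<N}|z_i|^{-2}$. If $\xi_i$ now refers to $n=N-1$, the arguments on the right side of (\ref{norm}) are $(\xi_1+m+1,\dots,\xi_n+m+1,0)$. The residue is proportional to
\[
\cC(\xi)\prod_{i=1}^n\frac{\Gamma(\xi_i+2m+1)\,\Gamma(\xi_i+2)}{\Gamma(\xi_i+m+2)} .
\]
Let $\la\cdot\ra_0$ be the normalized average with the weight $\cP(z_1,\dots,z_{N-1},0)$. Repeating the shift by $s$, we conclude that $\la\cdot\ra_0$ also obeys (\ref{norm}), with
\begin{equation}
n=N-1,\qquad\omega(\xi)=(\xi+1)\prod_{l=m+2}^{2m}(\xi+l).
\label{omega}
\end{equation}

\subhead{Characteristic polynomial}

For either of the two averages define
\[
G(s,x)=\Big\la\prod_{i=1}^n|z_i-w|^{2s}\Big\ra\Big/\Big\la\prod_{i=1}^n|z_i|^{2s}\Big\ra .
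\]
For integer $s\ge0$ we expand $\prod(z_i-w)^s=\prod z_i^s\sum_\kappa[-s]_\kappa P_\kappa(w/z)/h'_\kappa$. Each term is a multiple of a Jack polynomial whose $\xi$'s are the numbers $s+m(i-1)-\kappa_i$. These give the same value of $\cC$ as $\kappa$ does. The ratio of gamma functions in (\ref{norm}) is $(-1)^{|\kappa|}/[-s]_\kappa$, and we find
\begin{equation}
G=\sum_{\kappa'_1\le n}\frac{[mn]_\kappa\,[-s]_\kappa}{[c_n]_\kappa h_\kappa h'_\kappa}\,\Omega_\kappa\,(-x)^{|\kappa|},\qquad
\Omega_\kappa=\prod_i\frac{\omega(s+m(i-1)-\kappa_i)}{\omega(s+m(i-1))}.
\label{G}
\end{equation}

This formula holds for all ${\rm Re}\,s>-1$. To see this, shift $z_i\to z_i+w$ in the numerator of $G$. The integral is then manifestly entire in $w$ and $\bar w$, and each of its Taylor coefficients is $\Gamma(s+1)^n$ times a polynomial in $s$. The coefficients on both sides of (\ref{G}) are therefore rational in $s$. They agree at the positive integers, so they agree identically. No replica assumption is involved in differentiating at $s=0$.

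From now on $G$ refers to $\la\cdot\ra$ and $G_0$ to $\la\cdot\ra_0$. Since $\del_w\del_{\bar w}\log|w-z|^2=\pi\delta^2(w-z)$,
\begin{equation}
\pi\rho(w)=\del_xx\del_x\,\del_sG\big|_{s=0},\qquad
\pi\frac{\rho_2(0,w)}{\rho(0)}=\del_xx\del_x\,\del_sG_0\big|_{s=0}.
\label{rhos}
\end{equation}
As a check take $m=2$, $N=3$. The second expression starts with $5x/18$, in agreement with the spacing distribution given in \cite{XCR}.

\head{6. Density and correlations}

\subhead{Density}

Let $\cN(x)$ be the mean number of particles with $|z|^2>x$. Then $\pi\rho=-\cN'$ and $\cN=N-x\del_x\del_sG|_{s=0}$. Differentiating the first formula in (\ref{binom}) shows that the power sum $p_d$ equals $-d\sum_{|\kappa|=d}\del_s[-s]_\kappa P_\kappa/h'_\kappa$ at $s=0$. Comparing (\ref{G}) with (\ref{circ}) we obtain
\[
\cN(x)=N+\sum_{d\ge1}\frac{(-x)^d}{d!}\la p_1^d\,\bar p_d\ra_\circ=\sum_{j=1}^N\big\la e^{-x\bar u_jp_1(u)}\big\ra_\circ .
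\]
In each term we rotate $u_j$ to $1$ and expand the exponential of the other $N-1$ variables by (\ref{binom}). Eq.~(\ref{morris}) then gives
\begin{equation}
\cN(x)=Ne^{-x}F\big(m(N-1),-m;c_N;-x\big).
\label{Npoly}
\end{equation}
Now use (\ref{int1}) with $n=N-1$, $\alpha=N+1/m$, and shift $t_b\to t_b-y$. The shift absorbs $e^{-x}$, and the factor $N$ cancels because $L_{N+1/m}=NL_N$. The result is
\begin{equation}
\boxed{\ \cN(x)=\Big\la\prod_{b=1}^m\big(t_b-x/m\big)_+^{1/m}\Big\ra_{\alpha=N}\ }
\label{Nx}
\end{equation}
where $(t)_+=\max(t,0)$. This is exact for all $N$ and $m$, and the number of integrations does not depend on $N$.

For $m=1$ we recover Ginibre's density. For $N=2$, $m=3$, eq.~(\ref{Npoly}) gives $\la\sum|z_i|^2\ra=\int\cN dx=21/5$, which is also what the distribution of \cite{KS} gives. At the center $\pi\rho(0)=N/c_N$.

To take $N$ large put $t_b=N+\sqrt N\tau_b$ and $y=N-\sqrt N\lambda$. Then
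\begin{equation}
\frac{\cN}{\sqrt N}=\Big\la\prod_b(\tau_b+\lambda)_+^{1/m}\Big\ra,\qquad
\pi m\rho=\Big\la\frac1m\sum_a\frac{\prod_b(\tau_b+\lambda)_+^{1/m}}{\tau_a+\lambda}\Big\ra .
\label{edge}
\end{equation}
The one-body weight is $(1+\tau/\sqrt N)^{N-1}e^{-\sqrt N\tau}$. It tends to $e^{-\tau^2/2}$ and is bounded by a constant times $e^{-|\tau|/2}$, uniformly in $N\ge2$. The singularities in (\ref{edge}) are integrable. By dominated convergence, the edge profile at $N=\infty$ is given by (\ref{edge}) with the weight $|\Delta(\tau)|^{2/m}\prod_be^{-\tau_b^2/2}$.

The same bound controls the interior, $1\le\lambda\le\sqrt N$. The region where some $|\tau_b|>\lambda/2$ gives a contribution exponentially small in $\lambda$. Elsewhere we expand in $\tau/\lambda$. With $\bar\tau$ and $V$ defined as in section 4, the two integrands are
\[
\lambda+\bar\tau-\frac{V(\tau)}{2\lambda}+O\Big(\frac{|\tau|^3}{\lambda^2}\Big),\qquad
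1+\frac{V(\tau)}{2\lambda^2}+O\Big(\frac{|\tau|^3}{\lambda^3}\Big).
\]
By (\ref{moments}), $\la\bar\tau\ra=O(N^{-1/2})$ and $\la V(\tau)\ra=2(m-1)/m+O(1/N)$. With $R^2=mN$ we obtain
\begin{equation}
\rho(w)=\frac1{\pi m}\left[1+\frac{(m-1)R^2}{(R^2-|w|^2)^2}+O\!\left(\frac{R^3}{(R^2-|w|^2)^3}\right)\right],
\label{bulk}
\end{equation}
uniformly for $R^2-|w|^2\ge\sqrt m\,R$. The bulk density has the Laughlin value, but the perturbation caused by the edge decays only as the inverse square of the distance from it.

This tail affects the second moment $\int\cN dx=m\sqrt N\int\cN\,d\lambda$. The range $\lambda<1$ contributes $O(N)$, because $\cN\le\sqrt N\la(\bar\tau+\lambda)_+\ra$ by the inequality of arithmetic and geometric means. Integrating the expansion over $1\le\lambda\le\sqrt N$ we find
\begin{equation}
\Big\la\sum_i|z_i|^2\Big\ra=\frac m2N^2-\frac{m-1}2N\log N+O(N),
\label{NlogN}
\end{equation}
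to be compared with (\ref{Lmom}).

\subhead{Pair correlation}

We first justify taking $N\to\infty$ term by term in (\ref{G}). Let $s$ lie in a compact subset of ${\rm Re}\,s>-1$, let $d=|\kappa|$, and let $C$ denote constants independent of $N$ and $\kappa$. Each box contributes to $[mn]_\kappa/[c_n]_\kappa$ a factor between $1$ and $m$, which tends to $1$. Also $|\Omega_\kappa|\le C^d$ and $|[-s]_\kappa|\le C^d\prod\max(i,j)$.

Let $\eta_\kappa$ be the product of the ordinary hook lengths, so that $h_\kappa h'_\kappa\ge\eta_\kappa^2$ and $\eta_\kappa\ge\sqrt{d!}$. For the boxes of row $i$ with $j\ge i$,
\[
\prod_{j=i}^{\kappa_i}j=\binom{\kappa_i}{i-1}(\kappa_i-i+1)!\le2^{\kappa_i}\prod_{j=i}^{\kappa_i}(a+1).
\]
The boxes with $i>j$ are treated in the same way, column by column. Hence $\prod\max(i,j)\le4^d\eta_\kappa$, and (\ref{G}) is majorized by $\sum_d(C|x|)^d/\sqrt{d!}$. It follows that $G$ and $G_0$ converge locally uniformly in the complex variables $s$ and $x$, together with all their derivatives. In the rest of the paper they denote the limits. By (\ref{kummer}), $G=e^{sx/m}$.

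A factor $\xi+l$ of $\omega$ contributes $[-s-l+1]_\kappa/[-s-l]_\kappa$ to $\Omega_\kappa$. For (\ref{omega}) the product telescopes,
\[
\Omega_\kappa=\frac{[-s]_\kappa[-s-m-1]_\kappa}{[-s-1]_\kappa[-s-2m]_\kappa}={\cal R}_\kappa(s+1)\,\frac{[-s-m]_\kappa}{[-s-2m]_\kappa}.
\]
Thus $G_0=\sum_\kappa{\cal R}_\kappa(s+1)\,\Theta_\kappa$, where the $\Theta_\kappa$ are the terms of the series
\[
\Theta=F(-s-m,-s;-s-2m;-x).
\]
The following steps are identities between power series in $x$ whose coefficients are rational in $s$. From (\ref{kerov1}) and $\sum r^-=m|\kappa|$,
\[
(s+1)G_0-(s+1+x\del_x)\Theta=-\frac1m\sum_\kappa\Theta_\kappa\sum_\square r^-_{\kappa,\square}\,\frac{s+2m-\gamma}{s+m-\gamma}.
\]
For $\kappa=\mu+\square$, eq.~(\ref{kerov2}) gives
\[
\Theta_\kappa\,r^-_{\kappa,\square}=x\,\Theta_\mu\,r^+_{\mu,\square}\,\frac{(s-\gamma)(s+m-\gamma)}{s+2m-\gamma}.
\]
The right side of the previous equation is therefore
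\[
-\frac xm\sum_\mu\Theta_\mu\sum_\square(s-\gamma)\,r^+_{\mu,\square}=-\frac{sx}m\,\Theta .
\]
Kummer's relation gives $\Theta=e^{sx/m}\Phi$, where $\Phi=F(-s,-m;-s-2m;x)$ is the function in (\ref{int2}). Altogether
\begin{equation}
G_0=e^{sx/m}\Big(1+\frac{x\del_x}{s+1}\Big)\Phi(s,x).
\label{G0}
\end{equation}

Put $\chi(x)=\del_s\Phi|_{s=0}$. Since $\Phi(0,x)=1$, we have $\del_sG_0|_{s=0}=x/m+(x\chi)'$. Substituting in (\ref{rhos}) we arrive at
\begin{equation}
\boxed{\ g(x)=1+m\,\del_x\,x\,\del_x^2\,(x\chi),\qquad
\chi=-\sum_{1\le\kappa_1\le m}\frac{[-m]_\kappa\prod'\gamma}{[-2m]_\kappa h_\kappa h'_\kappa}\,x^{|\kappa|}\ }
\label{g}
\end{equation}
where $\prod'\gamma$ is the product of the contents of all boxes except $(1,1)$. The series converges for all $x$.

For $m=1$ this gives $g=1-e^{-x}$. In general $\chi=-x/2m+x^2/[12m(2m-1)]+\dots$, so that at short distances
\begin{equation}
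g(x)=\frac x{2m-1}+O(x^2).
\label{contact}
\end{equation}

We turn to large $x$. For ${\rm Re}\,s>m-1$, the substitution $v_b=t_b/y$ in (\ref{int2}) gives
\begin{equation}
\Phi=\frac{\Gamma(s+m+1)}{m!\,x^s}\Big\la\prod_b(1-t_b/y)_+^{1/m}\Big\ra_{\alpha=(s+1)/m-1}.
\label{Phiint}
\end{equation}
We apply Watson's lemma to (\ref{int2}) in the variable $\sum v_b$. It shows that the product in (\ref{Phiint}) may be expanded in $1/y$, locally uniformly in $s$, and that the expansion may be differentiated in $x$. Here $K=s$ in (\ref{moments}), and so
\begin{equation}
\Phi\sim\frac{\Gamma(s+m+1)}{m!\,x^s}\Big[1-\frac sx-\frac{(m-1)s}{x^2}+\sum_{j\ge3}\frac{a_j(s)}{x^j}\Big],
\label{asym}
\end{equation}
with polynomials $a_j(s)$.

We need (\ref{asym}) near $s=0$, where the integral diverges. A crude bound is enough to extend it. By Kummer's relation,
\[
\Phi=e^{-x}\sum_{\kappa_1\le m}\frac{[-2m]_\kappa}{[-s-2m]_\kappa}\;\frac{(-1)^{|\kappa|}[-m]_\kappa}{h_\kappa h'_\kappa}\,x^{|\kappa|}.
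\]
The second fraction is positive, and its sum over $|\kappa|=d$ is $1/d!$. In the first fraction a box in row $i$ has $2m-\gamma\ge mi+1$. For ${\rm Re}\,s>-1$ it therefore contributes at most $(i+1)/i$ in modulus, and each of the $m$ columns contributes at most $d+1$. Hence $\Phi=e^{-x}\sum f_d(s)x^d/d!$ with $|f_d|\le(d+1)^m$. This shows that $\Phi$ and each of its $x$-derivatives are $O(x^m)$ as $x\to\infty$.

Consider the remainder of (\ref{asym}) after $J$ terms, or a fixed $x$-derivative of it. It is analytic in $s$. It is $O(x^m)$ on the circle $|s-m|=m+\frac12$ and $O(x^{-J})$ on the circle $|s-m|=\frac12$. By Hadamard's three circles theorem it is $O(x^{m-\delta J})$ for $|s-m|\le m+\frac14$, where $\delta>0$ does not depend on $J$. Since $J$ is arbitrary, (\ref{asym}) holds to all orders, uniformly on this disc. The disc contains a neighborhood of $s=0$, and by Cauchy's formula we may differentiate there. We find
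\[
\chi=\frac{\Gamma'(m+1)}{\Gamma(m+1)}-\log x-\frac1x-\frac{m-1}{x^2}+O(x^{-3}),
\]
with corresponding expansions for the derivatives. Eq.~(\ref{g}) now gives
\begin{equation}
\boxed{\ g=1+\frac{4m(m-1)}{|w|^6}+O(|w|^{-8})\ }
\label{tail}
\end{equation}

The sum rules follow from the same expansion. By (\ref{g}),
\[
\frac1m\int_0^\infty(g-1)\,dx=\big[x(x\chi)''\big]_0^\infty=-1,
\]
\[
\frac1m\int_0^\infty x\,(g-1)\,dx=\big[x^2(x\chi)''-x^2\chi'\big]_0^\infty=-1 .
\]
Both relations (\ref{sumrules}) thus hold exactly. The next moment, $\int x^2(g-1)\,dx$, diverges logarithmically for every $m>1$.

\subhead{Quasiholes}

Let $\rho^{(s)}$ be the density at the origin in the state with $s$ quasiholes at $w$. Before the limit $N\to\infty$ is taken,
\[
\rho^{(s)}=\rho(0)\,x^s\,\frac{\la\prod|z_i|^{2s}\ra_0}{\la\prod|z_i|^{2s}\ra}\,\frac{G_0}G .
\]
By (\ref{norm}) the ratio of the two averages telescopes to
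\[
\frac{(s+1)\,m!}{\Gamma(s+m+1)}\;\frac{\Gamma(s+mN+1)\,\Gamma(c_N+1)}{\Gamma(s+c_N+1)\,\Gamma(mN+1)},
\]
and the last factor tends to $1$. Using (\ref{G0}) and (\ref{asym}) we get, for $N\to\infty$,
\begin{equation}
\pi\rho^{(s)}=\del_x\left[\frac{(m-1)!}{\Gamma(s+m+1)}\,x^{s+1}\Phi(s,x)\right]=\frac1m\left[1+\frac{(m-1)s}{|w|^4}+O(|w|^{-6})\right].
\label{hole}
\end{equation}
For a single quasihole $\Phi={}_1F_1(1;2+1/m;-x/m)$ is an ordinary confluent hypergeometric function.

The first bracket in (\ref{hole}) vanishes at $x=0$ and equals $(x-s)/m+O(1/x)$ at large $x$. The integral of $\rho^{(s)}-1/\pi m$ over the separation $w$ is therefore exactly $-s/m$, which is the Laughlin charge.

\head{7. Summary and discussion}

We have obtained the distribution of the complex eigenvalues of the Chern-Simons matrix model for all $N$ and $m$, and from it the density, the edge profile, the pair correlation and the quasihole profile. The step which makes the correlations accessible is that fixing one particle at the origin preserves the orthogonality of the Jack polynomials. It only multiplies their norms by the values of the polynomial (\ref{omega}).

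The bulk density, the quasihole charge and the two sum rules (\ref{sumrules}) agree with the Laughlin values. The short distance behavior is different, as argued in \cite{KS}, and (\ref{contact}) gives its coefficient in the infinite system.

The long distance agreement noted in \cite{KS} concerns the joint distribution at fixed $N$, and it does not carry over to the correlations of the fluid. For every $m>1$ the density relaxes as $r^{-2}$ away from the edge and as $r^{-4}$ away from a quasihole, while the pair correlation decays as $r^{-6}$. The second moments (\ref{Lmom}) and (\ref{NlogN}) show a difference which grows faster than $N$. This last comparison does not rely on any assumption about the Laughlin plasma.

Our derivation uses the polynomial form of $Q$ and is restricted to integer $m$, so it does not cover complex symmetric matrices. We have computed the pair correlation with one point at the center of the droplet. We have not treated higher correlations, nor compared (\ref{g}) at $m=2$ term by term with the replica formula of \cite{CXLR}. Finally, the results concern the complex eigenvalues of $Z$. They do not exclude a different choice of electron coordinates for which the matrix model reproduces the Laughlin correlations.

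\end{document}
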